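\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\IC}{\mathcal{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{Torsion proliferation from a single seed}
\author{Claude}
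\date{Autonomous unpublished manuscript}

\begin{abstract}
Baine and Tubbenhauer showed that, for a fixed prime $p$ and a classical group of large rank, almost every Schubert variety has $p$-torsion in its local intersection cohomology and carries a non-perverse parity sheaf.
We give a short proof of both statements, including the exponential rate of convergence.
It needs neither interval pattern embeddings nor moment graphs, and it assumes no example of torsion.
The one example required is obtained from the identity $(\xi+\eta)^p=\xi^p+\eta^p$ and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Many character formulas in modular representation theory are statements about the stalks of sheaves on Schubert varieties.
Kazhdan--Lusztig polynomials give the right answer in characteristic $p$ as long as the integral intersection cohomology sheaves have no $p$-torsion in their stalks or costalks.
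Otherwise one has to turn to parity sheaves and the $p$-Kazhdan--Lusztig basis.

In type $A$, torsion was found by Braden for $p=2$, see \cite{WB12}, and by Polo for every $p$, see \cite[\S1.5]{Wil18}.
Williamson \cite{Wil17} showed that the primes involved can be exponentially large in the rank.
Recently, Baine and Tubbenhauer \cite{BT} fixed the prime, let the rank grow, and discovered that torsion is the rule.
This paper gives a simpler proof of their two main theorems.

Fix a prime $p$.
For each $n$, let $G_n$ be a connected complex group of type $A_n$, $B_n$, $C_n$ or $D_n$, with Weyl group $W_n$.
To $x\in W_n$ are attached an integral intersection cohomology sheaf $\IC_x^{\Z}$, a Kazhdan--Lusztig basis element $b_x$ and a $p$-Kazhdan--Lusztig basis element ${}^pb_x$; see Section~\ref{S:Soil}.
Let $q$ be the least power of $p$ with $q\geq 4$, and put
\[
m=3q+6,\qquad \varepsilon_n=\Bigl(1-\frac{1}{m!}\Bigr)^{\lfloor n/m\rfloor}.
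\]

\begin{Theorem}\label{T:Main}
For all but at most $\varepsilon_n|W_n|$ elements $x\in W_n$, the stalks or costalks of $\IC_x^{\Z}$ contain $p$-torsion, and ${}^pb_x\neq b_x$.
In particular, the density of each property tends to $1$ exponentially fast as $n\to\infty$.
\end{Theorem}

The second theorem concerns the indecomposable parity sheaves $\E_x^{\Bbbk}$.
As usual in this theory, complete local rings are taken to be Noetherian.

\begin{Theorem}\label{T:Main2}
Let $\Bbbk$ be a field of characteristic $p$, or a complete local ring of residue characteristic $p$.
For all but at most $\varepsilon_n|W_n|$ elements $x\in W_n$, the sheaf $\E_x^{\Bbbk}$ is not perverse.
In particular, the density of this property tends to $1$ exponentially fast as $n\to\infty$.
\end{Theorem}

We keep the plan of \cite{BT}: find a `seed' in a symmetric group, propagate it along cosets of parabolic subgroups, and count.
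The count is theirs.
The other two steps become simpler.

In \cite{BT}, seeds are propagated by Woo's isomorphisms of Richardson varieties \cite{Woo}, the moment graph description of parity sheaves \cite{FW}, and an inversion of Kazhdan--Lusztig matrices.
Here we only use that the cells indexed by a coset form the product of an affine space and a smaller flag variety.
Tracking a single stalk then proves both theorems at once.
If one quotes the seed from the literature, as \cite{BT} does, the whole proof consists of Sections~\ref{S:Soil} and~\ref{S:Sowing}.

The seeds quoted there are due to Polo, Libedinsky--Williamson \cite{LW} and McNamara \cite{McN}.
In Section~\ref{S:Seed} we instead grow one from scratch, for all primes at once.
Its shape is taken from McNamara's construction, which generalises those of Kashiwara--Saito \cite{KS} and Polo, but we replace his few large middle spaces by many planes.
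This makes an Euler class vanish modulo $p$, and non-perversity can then be read off from the top cohomology of one fibre.
The comparison of ranks over $\Q$ and $\F_p$, the equivariant sheaves and the analysis of intermediate strata in \cite{McN} are no longer needed.
As a by-product, for $p\geq5$ we obtain a non-perverse parity sheaf for $GL_{3p+6}$, where \cite{McN} needs $GL_{5p}$.

\section{Preparing the soil}\label{S:Soil}

Let $G\supset B\supset T$ be a connected complex reductive group, a Borel subgroup and a maximal torus.
Let $W$ be the Weyl group, with length function $\ell$, and let $i_x\colon C_x=BxB/B\hookrightarrow G/B$ be the Schubert cells.
Complexes on $G/B$ are bounded and constructible with respect to these cells, and all functors are derived.
We write $(\mathcal{G})_y$ for the stalk of $\mathcal{G}$ at $yB/B$, and set $\IC_x^{\Z}=i_{x!*}\underline{\Z}[\ell(x)]$.

Let $\Bbbk$ be a field or a complete local ring.
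A complex $\mathcal{G}$ of $\Bbbk$-sheaves is \emph{even} if the cohomology sheaves of all $i_y^*\mathcal{G}$ and $i_y^!\mathcal{G}$ are free and vanish in odd degrees.
It is \emph{parity} if it is a direct sum of shifts of even complexes.
We use the classification of Juteau--Mautner--Williamson \cite[Remark~2.1, Proposition~2.11, Theorems~2.12 and~4.6]{JMW}, in the following form.

\begin{Proposition}\label{P:JMW}
For each $x\in W$ there is, up to isomorphism, a unique indecomposable parity complex $\E_x^{\Bbbk}$ with support $\overline{C_x}$ and $i_x^*\E_x^{\Bbbk}\cong\underline{\Bbbk}[\ell(x)]$.
If $Y\subseteq G/B$ is a locally closed union of cells, then every parity complex on $Y$ is a finite direct sum of shifts of the $\E_x^{\Bbbk}|_Y$ with $C_x\subseteq Y$.
\end{Proposition}

(The reference treats restriction to open unions of strata.
This suffices, since $Y$ is open in $\overline{Y}$ and these $\E_x^{\Bbbk}$ are supported on $\overline{Y}$.)

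In the standard basis $\{\delta_y\}$ of the Hecke algebra, the $p$-Kazhdan--Lusztig basis is given by
\begin{equation}\label{E:pKL}
{}^pb_x=\sum_{y\in W}\sum_{j\in\Z}\dim H^j\bigl((\E_x^{\F_p})_y\bigr)\,v^{-\ell(y)-j}\,\delta_y .
\end{equation}
Coefficients in $\Z_p$ give the same element \cite[\S2.5]{JMW}.
The element $b_x$ lies in $\sum_y\Z[v]\delta_y$ by definition.
We also need that $\IC_x^{\Z}\otimes\Q$ is parity, which is the odd vanishing theorem of Kazhdan--Lusztig \cite{KL80} together with self-duality.

Call a complex $\mathcal{G}$ \emph{overgrown} if $H^j((\mathcal{G})_y)\neq0$ for some $y\in W$ and some $j>-\ell(y)$.
By definition, a perverse sheaf is never overgrown.
From now on $\F$ is a field of characteristic $p$, and $\E_x=\E_x^{\F}$.

\begin{Lemma}\label{L:Reduce}
Suppose that $\E_x$ is overgrown.
\begin{enumerate}
\item If $\Bbbk$ has residue field $\F$, then $\E_x^{\Bbbk}$ is not perverse.
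\item If $\F=\F_p$, then the stalks or costalks of $\IC_x^{\Z}$ contain $p$-torsion, and ${}^pb_x\neq b_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal{G}$ be $\E_x^{\Bbbk}$ or $\IC_x^{\Z}$, and assume that $\mathcal{G}\otimes^L\F$ is parity.
By Proposition~\ref{P:JMW}, $\E_x$ is a summand of $\mathcal{G}\otimes^L\F$.
The functor $-\otimes^L\F$ cannot raise the top degree of a stalk, so $\mathcal{G}$ is overgrown and hence not perverse.

Extension of scalars commutes with $i_y^*$ and $i_y^!$.
So the assumption holds for $\E_x^{\Bbbk}$, which proves (a).
It would also hold for the perverse sheaf $\IC_x^{\Z}$ if there were no $p$-torsion, since the stalks and costalks would then have the same Betti numbers over $\F$ as over $\Q$.
Thus there is $p$-torsion.
Finally, a negative power of $v$ occurs in \eqref{E:pKL}, so ${}^pb_x\neq b_x$.
\end{proof}

\section{Growing a seed}\label{S:Seed}

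In this section $G=GL_m$, the group $B$ consists of the upper triangular matrices, and $W=\Sn_m$.
We prove the following.

\begin{Proposition}\label{P:Seed}
There is a permutation $w\in\Sn_m$ such that $\E_w$ is overgrown.
\end{Proposition}

We never need to know which permutation it is.
Put $r=q+1$, and cut the standard basis into consecutive blocks to obtain
\[
\C^m=V_0\oplus V_1\oplus\dots\oplus V_r\oplus V_\infty,
\qquad \dim V_0=q,\quad \dim V_1=\dots=\dim V_r=2,\quad \dim V_\infty=4 .
\]
Let $S$ be the vector space of tuples $s=(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r,\gamma)$ of linear maps
\[
\alpha_i\colon V_0\to V_i,\qquad \beta_i\colon V_i\to V_\infty,\qquad \gamma\colon V_0\to V_\infty .
\]
Let $Z\cong\PP^{q-1}\times(\PP^1)^r\times\PP^3$ be the variety of tuples $a=(H,\lambda_1,\dots,\lambda_r,\lambda_\infty)$, where $H\subset V_0$ is a hyperplane and each $\lambda_i\subset V_i$ is a line.
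Put $d=\dim Z$.
Define $N\subset Z\times S$ by the conditions
\begin{equation}\label{E:N}
\gamma=0,\qquad H\subseteq\ker\alpha_i,\qquad \im\alpha_i\subseteq\lambda_i\subseteq\ker\beta_i,\qquad \im\beta_i\subseteq\lambda_\infty
\qquad(1\leq i\leq r).
\end{equation}
Thus $N$ is a sum of $2r$ line bundles on $Z$, with fibres
\[
N_a=\bigoplus_{i=1}^r\bigl(\Hom(V_0/H,\lambda_i)\oplus\Hom(V_i/\lambda_i,\lambda_\infty)\bigr)\subset S .
\]
Let $\nu\colon N\to S$ be the projection.
By \eqref{E:N}, its non-empty fibres are products of projective spaces, and $\nu^{-1}(0)$ is the zero section $Z$.

\begin{Lemma}\label{L:Bundle}
The bundle $N$ has the following properties.
\begin{enumerate}
\item Its Euler class vanishes in $H^*(Z;\F)$.
\item The variety $\{(a,a',s)\in Z\times Z\times S\mid 0\neq s\in N_a\cap N_{a'}\}$ has dimension less than $2d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $\xi=-c_1(V_0/H)$, $\eta=c_1(\lambda_\infty)$ and $\tau_i=c_1(\lambda_i)=-c_1(V_i/\lambda_i)$, so that $\xi^q=\eta^4=\tau_i^2=0$.
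The Euler class is
\[
\prod_{i=1}^{r}(\tau_i+\xi)(\tau_i+\eta)=\prod_{i=1}^{q+1}\bigl(\xi\eta+\tau_i(\xi+\eta)\bigr),
\]
a sum of multiples of the classes $(\xi\eta)^k(\xi+\eta)^{q+1-k}$.
For $k\leq1$ such a class is divisible by $(\xi+\eta)^q=\xi^q+\eta^q=0$.
For $k\geq2$ it is homogeneous of degree at least $q+3$ in $\xi$ and $\eta$, so each of its monomials is divisible by $\xi^q$ or $\eta^4$.

(b) Stratify $Z\times Z$ by which entries of $a$ and $a'$ agree.
It suffices to show that, on each stratum where $N_a\cap N_{a'}\neq0$, the dimension of this intersection is less than the codimension of the stratum.
Let $k$ be the number of $i\in\{1,\dots,r\}$ with $\lambda_i=\lambda_i'$.
A non-zero $\alpha_i$ determines $H$ and $\lambda_i$, and a non-zero $\beta_i$ determines $\lambda_i$ and $\lambda_\infty$.
So the intersection is zero unless $H=H'$ or $\lambda_\infty=\lambda_\infty'$.
If just one of these holds, then the dimension is $k$, and the codimension is $k+q-1$ or $k+3$.
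If both hold, then the dimension is $2k$, and the codimension is $k+q+2$, which exceeds $2k$ since $k\leq q+1$.
\end{proof}

\begin{Example}
For $p=q=5$ we have $m=21$, and the integral Euler class is
\[
(15\,\xi^4\eta^2+20\,\xi^3\eta^3)\,\tau_1\cdots\tau_6+10\,\xi^4\eta^3\sum_{i=1}^6\prod_{j\neq i}\tau_j .
\]
\end{Example}

Next we realise $S$ as the usual transversal slice to a Schubert cell.
Consider the three diagonal blocks of sizes $q$, $2r$ and $4$.
Let $u$ be the longest element of $\Sn_q\times\Sn_{2r}\times\Sn_4$, and let $U\subset B$ be the group of block diagonal, upper unitriangular matrices.
Viewing $s\in S$ as an endomorphism of $\C^m$, the matrices $1+s$ are precisely the block lower unitriangular ones.
Conjugation by $u$ takes the full lower unitriangular group to $U\cdot(1+S)$.
Hence
\begin{equation}\label{E:Chart}
U\times S\longrightarrow G/B,\qquad (g,s)\longmapsto g(1+s)uB,
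\end{equation}
is an open embedding, onto a translate of the big cell.
It maps $U\times\{0\}$ onto $C_u$.
We identify $S$ with the image of $\{1\}\times S$, and let $O$ be the union of the cells that meet $S$.
Then $O$ is open, being the union of the $B$-translates of the chart \eqref{E:Chart}.
Since $U$ preserves each cell, the chart also shows that
\begin{equation}\label{E:Slice}
S\cap\overline{C_u}=\{0\},\qquad \dim(S\cap C_y)=\ell(y)-\ell(u)\quad\text{for }C_y\subseteq O .
\end{equation}

\begin{Lemma}\label{L:Global}
There is a proper $B$-equivariant map $\pi\colon\widetilde{X}\to G/B$ whose restriction over $S$ is $\nu$.
\end{Lemma}

\begin{proof}
For $0\leq i\leq r$, let $E_i$ be the $B$-stable subspace $V_0\oplus\dots\oplus V_i$, and write $D_i$ for the member of dimension $q+2(r-i)$ of a complete flag.
Let $\widetilde{X}$ be the variety of complete flags together with subspaces $H,L_0,\dots,L_r,M_1,\dots,M_r,M_\infty$ such that
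\begin{align*}
H&\subseteq E_0\cap D_r, & \dim H&=q-1,\\
L_i&\subseteq E_i\cap D_i, & \dim L_i&=q,\\
L_{i-1}+L_i\subseteq M_i&\subseteq E_i\cap D_{i-1}, & \dim M_i&=q+1,\\
E_r+D_0&\subseteq M_\infty, & \dim M_\infty&=\dim E_r+1 .
\end{align*}
It is projective, and the map $\pi$ that remembers only the flag is $B$-equivariant.

At the point $s\in S$ we have $D_i=(1+s)(V_0\oplus V_{i+1}\oplus\dots\oplus V_r)$.
Put $\gamma_i=\gamma-\sum_{j>i}\beta_j\alpha_j$, where $j$ always lies in $\{1,\dots,r\}$.
Then $D_i$ consists of the vectors
\[
(1+s)\Bigl(v_0+\sum_{j>i}(v_j-\alpha_jv_0)\Bigr)
=v_0+\sum_{j\leq i}\alpha_jv_0+\sum_{j>i}(v_j+\beta_jv_j)+\gamma_iv_0
\]
with $v_0\in V_0$ and $v_j\in V_j$.
Such a vector lies in $E_i$ exactly when $v_j=0$ for all $j>i$ and $\gamma_iv_0=0$.
So $L_0,\dots,L_r$ exist if and only if all $\gamma_i$ vanish, that is, $\gamma=0$ and $\beta_j\alpha_j=0$ for all $j$.
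In that case $L_i$ must be the graph of $\alpha_1+\dots+\alpha_i$, and $D_i=L_i\oplus\bigoplus_{j>i}(1+\beta_j)V_j$.
It follows that
\begin{align*}
E_0\cap D_r&=\textstyle\bigcap_j\ker\alpha_j, & L_{i-1}+L_i&=L_{i-1}\oplus\im\alpha_i,\\
E_r+D_0&=\textstyle E_r\oplus\sum_j\im\beta_j, & E_i\cap D_{i-1}&=L_{i-1}\oplus\ker\beta_i .
\end{align*}
Hence $M_i=L_{i-1}\oplus\lambda_i$ and $M_\infty=E_r\oplus\lambda_\infty$ for unique lines $\lambda_i\subset V_i$ and $\lambda_\infty\subset V_\infty$, and the conditions defining $\widetilde{X}$ become \eqref{E:N}.
(The equations $\beta_j\alpha_j=0$ follow from \eqref{E:N}.)
This identifies $\pi^{-1}(S)$ with $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Seed}]
Let $\mathcal{K}=(\pi_*\underline{\F})|_O$, which is constructible along the cells by equivariance.
The preimage of the chart \eqref{E:Chart} is $U\times N$, and its $B$-translates cover $\pi^{-1}(O)$.
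So $\pi^{-1}(O)$ is smooth, and the non-empty fibres over $O$ are products of projective spaces.
Thus $\mathcal{K}$ has even stalks and is self-dual up to an even shift, so it is even.
By Proposition~\ref{P:JMW} it is a sum of shifts of complexes $\E_y|_O$.
Since $H^{2d}((\mathcal{K})_u)=H^{2d}(Z;\F)\neq0$, some summand $\E_w[-k]|_O$ satisfies
\begin{equation}\label{E:Top}
H^{2d-k}\bigl((\E_w)_u\bigr)\neq0 .
\end{equation}

We claim that $w\neq u$.
Otherwise, by \eqref{E:Slice}, the complex $\mathcal{K}|_S=\nu_*\underline{\F}$ has a non-zero summand supported at $0$.
The natural map from its costalk at $0$ to its stalk at $0$ is then non-zero on cohomology.
But this is the map $H^*(N,N\setminus Z;\F)\to H^*(Z;\F)$, which the Thom isomorphism turns into multiplication by the Euler class (compare \cite[\S3]{JMW} and \cite[\S3]{McN}).
It vanishes by Lemma~\ref{L:Bundle}(a), and the claim follows.

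Let $f$ be the dimension of the fibres of $\pi$ over $C_w$.
The stalk of $\E_w[-k]$ at $w$ lies in degree $k-\ell(w)$, so $k-\ell(w)\leq2f$.
As $0\notin S\cap C_w$, Lemma~\ref{L:Bundle}(b) gives $\dim(S\cap C_w)+2f<2d$.
Using \eqref{E:Slice}, we get
\[
k-\ell(u)\leq\ell(w)-\ell(u)+2f<2d .
\]
So the degree $2d-k$ in \eqref{E:Top} is greater than $-\ell(u)$, and $\E_w$ is overgrown.
\end{proof}

\section{Sowing the seed}\label{S:Sowing}

We return to an arbitrary $G$.
Let $W_J\subseteq W$ be a standard parabolic subgroup, and let $P\supseteq B$ be the corresponding subgroup of $G$.
Then $P/B$, with its cells, is the flag variety of a Levi subgroup with Weyl group $W_J$.
For $w\in W_J$, the sheaf $\E_w$ is the indecomposable parity sheaf of this smaller flag variety.

The next lemma is not new.
It is the mirror image of the case of interval pattern invariance used in \cite[\S4]{BT}; see also Jensen's work on parabolic compatibility \cite[\S3]{Jen}.
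What matters here is that it has a direct proof.

\begin{Lemma}\label{L:Coset}
Let $z$ be the shortest element of $zW_J$, and let $y,w\in W_J$.
Then $(\E_{zw})_{zy}\cong(\E_w)_y[\ell(z)]$.
In particular, if $\E_w$ is overgrown, then so is $\E_{zw}$.
\end{Lemma}

\begin{proof}
Let $Y=BzP/B$, the preimage of the Schubert cell $BzP/P$ of $G/P$.
Let $U_z\cong\C^{\ell(z)}$ be the subgroup of $B$ generated by the root subgroups of the positive roots that $z^{-1}$ makes negative.
Since $z$ is shortest, $U_z$ acts simply transitively on $BzP/P$.
Choosing a lift $\dot z$ of $z$, we get an isomorphism
\[
U_z\times P/B\xrightarrow{\ \sim\ }Y,\qquad (g,hB)\longmapsto g\dot zhB .
\]
It maps $U_z\times C_y$ onto $BzByB/B=C_{zy}$, because $\ell(zy)=\ell(z)+\ell(y)$.

Let $\rho\colon Y\to P/B$ be the second projection.
The complex $\rho^*\E_w[\ell(z)]$ is parity, as $\rho$ is smooth.
It is indecomposable, as $U_z$ is contractible and so $\rho^*$ is fully faithful.
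Its support is the closure of $C_{zw}$ in $Y$, and on $C_{zw}$ it equals $\underline{\F}[\ell(zw)]$.
By Proposition~\ref{P:JMW} it is $\E_{zw}|_Y$.
Now take stalks, and use $\ell(zy)=\ell(z)+\ell(y)$ for the last assertion.
\end{proof}

We finish with the count from \cite[\S4]{BT}.

\begin{proof}[Proof of Theorems~\ref{T:Main} and~\ref{T:Main2}]
Let $\F$ be $\F_p$ for Theorem~\ref{T:Main}, and the residue field of $\Bbbk$ for Theorem~\ref{T:Main2}.
Take $w\in\Sn_m$ as in Proposition~\ref{P:Seed}.
In every classical type, $W_n$ has a standard parabolic subgroup $\Sn_n$, and hence a standard parabolic subgroup $W_I\cong(\Sn_m)^k$ with $k=\lfloor n/m\rfloor$.

Each $x\in W_n$ is uniquely a product $zw_1\cdots w_k$, where $z$ is shortest in $xW_I$ and $w_i$ lies in the $i$-th factor.
Lengths add in this product and the factors commute, so $xw_i^{-1}$ is shortest in its coset with respect to the $i$-th factor.
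By Lemma~\ref{L:Coset}, $\E_x$ is overgrown as soon as some $w_i$ equals $w$.
The proportion of $x$ with $w_i\neq w$ for all $i$ is exactly $(1-1/m!)^k=\varepsilon_n$.
Lemma~\ref{L:Reduce} applies to all other $x$, and gives both theorems.
\end{proof}

\begin{Remark}
The constant $m$ is not optimal.
For $p\in\{2,3\}$ there are non-perverse seeds in $\Sn_{15}$ \cite{LW,McN}, and Polo's torsion seeds lie in $\Sn_{4p}$.
The stalk formula of Lemma~\ref{L:Coset} holds over any field, including $\Q$, so it also propagates the property ${}^pb_w\neq b_w$.
Any of these seeds can therefore be used in the count, which recovers the rates of decay obtained in \cite{BT}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BT}
J.~Baine and D.~Tubbenhauer, \emph{Torsion proliferation}, arXiv:2609.31781 (2026).

\bibitem{FW}
P.~Fiebig and G.~Williamson, \emph{Parity sheaves, moment graphs and the $p$-smooth locus of Schubert varieties}, Ann. Inst. Fourier \textbf{64} (2014), 489--536.

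\bibitem{Jen}
L.~T.~Jensen, \emph{The ABC of $p$-cells}, Selecta Math. \textbf{26} (2020); arXiv:1901.02323.

\bibitem{JMW}
D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem{KS}
M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KL80}
D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem{LW}
N.~Libedinsky and G.~Williamson, \emph{A non-perverse Soergel bimodule in type $A$}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 853--858.

\bibitem{McN}
P.~J.~McNamara, \emph{Non-perverse parity sheaves on the flag variety}, arXiv:1812.00178.

\bibitem{WB12}
G.~Williamson, \emph{Modular intersection cohomology complexes on flag varieties}, with an appendix by T.~Braden, Math. Z. \textbf{272} (2012), 697--727.

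\bibitem{Wil17}
G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.

\bibitem{Wil18}
G.~Williamson, \emph{Parity sheaves and the Hecke category}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{Woo}
A.~Woo, \emph{Interval pattern avoidance for arbitrary root systems}, Canad. Math. Bull. \textbf{53} (2010), 757--762.

\end{thebibliography}

\end{document}
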